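# A Simpler Normalization Proof for Deduction Modulo with Fixed-Point Definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic μNJ modulo of Baelde and Nadathur joins rewriting on formulas with least and greatest fixed points and closed-world equality. Their main theorem says that its proofs are strongly normalizable whenever the congruence has a pre-model. We give a simpler proof of this theorem. The most involved part of the original argument is a simultaneous induction showing that induction, coinduction and the functors in their reduction rules are all reducible. This part can be removed: a functor is a typed proof that uses (co)induction only on smaller operators, so its reducibility is an instance of the theorem being proved. The inductions on reduction sequences, previously repeated for each elimination rule, are replaced by one identity between reducibility candidates.

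## I. Introduction

Inductive and coinductive predicates can be written as fixed points of monotonic operators. The natural numbers, for instance, are $\mu B$ with
$$B=\lambda p\,\lambda x.\ x=0\vee\exists y.\ x=s\,y\wedge p\,y .$$
Other predicates are defined by recursion on an argument and need not be monotonic. Tait's reducibility predicate is of this kind:
$$red\ m\ (arrow\ t\ t')\ \rightsquigarrow\ \forall n.\ red\ n\ t\supset red\ (app\ m\ n)\ t' .$$
Baelde and Nadathur [1] accommodate both kinds in one natural deduction system. Extending a theorem of Dowek and Werner [4], they prove an adequacy theorem, and hence strong normalizability, for every congruence that has a pre-model.

The difficulty lies in the reduction of an induction on $\mu B$. The reduct pushes the induction through $B$ by means of a proof term called a *functor*. When $B$ contains further fixed points, the functor contains further inductions and coinductions. Thus the reducibility of (co)induction depends on that of functors, and conversely. In [1] this circle is broken by generalizing three lemmas to four statements about operators of arbitrary second-order arity, with separate lists of syntactic and semantic parameters, and proving the four simultaneously. That argument rests on a sixteen-clause lemma for the other rules, and is followed by the induction on proofs.

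In this paper we show that the last induction can do all of this work. The only fact we prove by inspecting functors is that they are well typed, which is needed for subject reduction in any case. We record that their typing derivations have lower *rank* than the operator, and prove adequacy by induction on rank and height. When a reducible functor is required, the induction hypothesis supplies it.

We place no restriction on the logic or on the congruence. Fixed points may be interleaved and non-strictly positive, and the congruence need not come from a rewrite system. The only outside result we use is the Knaster–Tarski theorem. One point left implicit in [1] has to be made precise, namely when the annotation on a proof term matches a fixed-point formula. Section IV-C explains why this is necessary and why nothing is lost.

Section II recalls the logic. Section III recalls its reductions and types the functors. Section IV proves the theorem, Section V recovers its application to recursive definitions, and Section VI discusses earlier work.

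## II. Deduction Modulo with Fixed Points and Equality

### A. The logic μNJ modulo

Terms $t,u,v$ are simply typed λ-terms that contain no formulas. All expressions are taken up to βη-conversion, and a single letter may denote a tuple. Formulas are given by
$$P::=\top\mid\bot\mid P\supset P\mid P\wedge P\mid P\vee P\mid\forall x.P\mid\exists x.P\mid t=u\mid a\,t\mid p\,t\mid\mu B\,t\mid\nu B\,t,$$
where $a$ is a predicate constant and $p$ a predicate variable. A *predicate* has the form $\lambda x.P$ and an *operator* the form $\lambda p\lambda x.P$, where $x$ may be empty. An operator is *monotonic* (*antimonotonic*) if every occurrence of $p$ lies to the left of an even (odd) number of implications. Arguments of $\mu$ and $\nu$ must be monotonic.

We call an expression *closed* if it has no free predicate variables. It may have free term variables. We fix a congruence $\equiv$ on terms and closed formulas that is stable under term substitution.

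The typing rules follow, with unchanged contexts omitted and bound variables fresh. In addition, $\Gamma\vdash\alpha:P$ holds for $(\alpha:P)\in\Gamma$, and a conversion rule infers $\pi:Q$ from $\pi:P$ when $P\equiv Q$. (In [1], conversion is distributed over side conditions.)

$$\frac{}{\langle\rangle:\top}\qquad\frac{\pi:\bot}{\delta_\bot(\pi):P}\qquad\frac{\alpha:P\vdash\pi:Q}{\lambda\alpha.\pi:P\supset Q}\qquad\frac{\pi:P\supset Q\quad\rho:P}{\pi\,\rho:Q}$$

$$\frac{\pi_1:P_1\quad\pi_2:P_2}{\langle\pi_1,\pi_2\rangle:P_1\wedge P_2}\qquad\frac{\pi:P_1\wedge P_2}{proj_i(\pi):P_i}\qquad\frac{\pi:P_i}{in_i(\pi):P_1\vee P_2}\qquad\frac{\pi:P_1\vee P_2\quad(\alpha:P_i\vdash\rho_i:Q)_{i=1,2}}{\delta_\vee(\pi,\alpha.\rho_1,\alpha.\rho_2):Q}$$

$$\frac{\pi:P}{\lambda x.\pi:\forall x.P}\qquad\frac{\pi:\forall x.P}{\pi\,t:P[t/x]}\qquad\frac{\pi:P[t/x]}{\langle t,\pi\rangle:\exists x.P}\qquad\frac{\pi:\exists x.P\quad\alpha:P\vdash\rho:Q}{\delta_\exists(\pi,x.\alpha.\rho):Q}$$

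$$\frac{}{\mathit{refl}:t=t}\qquad\frac{\Gamma\vdash\pi:u\theta=v\theta\quad\Gamma\vdash\sigma:\Delta\theta\quad(\Delta\theta_i\vdash\rho_i:Q\theta_i)_i}{\Gamma\vdash\delta_=(\Delta,\theta,\sigma,u,v,Q,\pi,(\theta_i.\rho_i)_i):Q\theta}$$

$$\frac{\pi:B\,(\mu B)\,t}{\mu(B,t,\pi):\mu B\,t}\qquad\frac{\pi:\mu B\,t\quad\alpha:B\,S\,x\vdash\rho:S\,x}{\delta_\mu(\pi,x.\alpha.\rho):S\,t}\ \text{(induction)}$$

$$\frac{\pi:\nu B\,t}{\delta_\nu(B,t,\pi):B\,(\nu B)\,t}\qquad\frac{\pi:S\,t\quad\alpha:S\,x\vdash\rho:B\,S\,x}{\nu(\pi,x.\alpha.\rho):\nu B\,t}\ \text{(coinduction)}$$

Here $\theta$ is a term substitution and $\sigma$ a proof substitution, typed componentwise. The $\theta_i$ form a finite complete set of unifiers of $u$ and $v$ modulo $\equiv$. The construct $\delta_=$ binds the variables of its branches $\rho_i$. A substitution applied to it acts only on $\theta$, $\sigma$ and $\pi$. In μNJ modulo, all formulas in judgments and all annotations in proof terms are closed.

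### B. Similar operators

A functor does not look inside the parts of an operator that play no role in the recursion. The following relation disregards those parts.

**Definition 1.** A subformula of an operator is *inert* if none of its free predicate variables is bound in the operator. *Similarity*, written $\sim$, is the equivalence on operators generated by two moves: replacing a term by a congruent term, and replacing an inert subformula by another inert one.

The *size* of an operator is the number of subformula occurrences in its body. Its *rank* $rk(B)\ge1$ is the least size of an operator similar to $B$. The rank of a derivation is the greatest rank of an operator on which it performs induction or coinduction, or $0$ if there is none.

We use three properties of similarity.

- **(S1)** $B[S/q]\sim B$, because each $q\,t$ with $q$ free is inert, and so is its replacement.
- **(S2)** If $B\sim B'$, then $B\theta\sim B'\theta$ and $\lambda p.B\,p\,t\sim\lambda p.B'\,p\,t$. These operations preserve size, so they do not increase rank.
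- **(S3)** Let $\lambda p.P\sim\lambda p.P'$. Then $p$ occurs in $P$ and $P'$ with the same polarities. If it does occur, $P$ and $P'$ have the same head symbol, their term arguments are congruent, and corresponding immediate subformulas satisfy $\lambda p.C\sim\lambda p.C'$. If the head is a fixed point, these subformulas are the bodies of its operators $D,D'$, and moreover $D\sim D'$.

For (S3) it suffices to consider one move. Since $P$ is not inert, the move takes place in a component, and a subformula inert in $\lambda p.P$ is also inert in $\lambda p.C$ and in $D$. Taking $P'$ of least size shows that *$\lambda p.C$ and $D$ have smaller rank than $\lambda p.P$*.

From now on we use a slightly larger typing relation on the same proof terms:

- formulas in judgments may have free predicate variables;
- conversion may also replace terms by congruent terms in such formulas;
- in the rules for $\mu(B,t,\pi)$ and $\delta_\nu(B,t,\pi)$, the annotation may be any closed $B'\sim B$.

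Every derivation of μNJ modulo remains a derivation.

## III. Reductions on Proof Terms

For an abstraction $f=x.\alpha.\rho$, write $f(t,\pi)$ for $\rho[t/x][\pi/\alpha]$. Let $\lambda p.P$ be closed, and either monotonic ($*=+$) or antimonotonic ($*=-$). The functor $F^*_{\lambda p.P}(f)$, abbreviated $F^*[P]$, is $\lambda\beta.\beta$ if $p$ does not occur in $P$. Otherwise it is defined by recursion on the greatest depth of an occurrence of $p$:

$$\begin{aligned}
F^+[p\,t]&=\lambda\beta.\,f(t,\beta)\\
F^*[P_1\wedge P_2]&=\lambda\beta.\,\langle F^*[P_1]\,proj_1(\beta),\ F^*[P_2]\,proj_2(\beta)\rangle\\
F^*[P_1\vee P_2]&=\lambda\beta.\,\delta_\vee(\beta,\ \gamma.in_1(F^*[P_1]\,\gamma),\ \gamma.in_2(F^*[P_2]\,\gamma))\\
F^*[P_1\supset P_2]&=\lambda\beta.\lambda\gamma.\,F^*[P_2]\,(\beta\,(F^{-*}[P_1]\,\gamma))\\
F^*[\forall y.P_1]&=\lambda\beta.\lambda y.\,F^*[P_1]\,(\beta\,y)\\
F^*[\exists y.P_1]&=\lambda\beta.\,\delta_\exists(\beta,\ y.\gamma.\langle y,F^*[P_1]\,\gamma\rangle)\\
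F^*[\mu D\,t]&=\lambda\beta.\,\delta_\mu(\beta,\ y.\gamma.\,\mu(D_R,y,F^*[D\,(\mu D_R)\,y]\,\gamma))\\
F^*[\nu D\,t]&=\lambda\beta.\,\nu(\beta,\ y.\gamma.\,F^*[D\,(\nu D_R)\,y]\ \delta_\nu(D_R,y,\gamma))
\end{aligned}$$

Here $D_R$ denotes $D[R/p]$. In [1], $R$ is read off the type of $f$, which proof terms do not record. We allow any closed predicate $R$, and so include every way of making that choice.

Reduction $\to$ is the closure of the following contractions under all proof term constructors. Sorts are required to agree.

$$\begin{gathered}
(\lambda\alpha.\pi)\,\rho\triangleright\pi[\rho/\alpha]\qquad(\lambda x.\pi)\,t\triangleright\pi[t/x]\qquad proj_i\langle\pi_1,\pi_2\rangle\triangleright\pi_i\\
\delta_\vee(in_i(\pi),\alpha.\rho_1,\alpha.\rho_2)\triangleright\rho_i[\pi/\alpha]\qquad\delta_\exists(\langle t,\pi\rangle,s)\triangleright s(t,\pi)\\
\delta_=(\Delta,\theta,\sigma,u,v,Q,\mathit{refl},(\theta_i.\rho_i)_i)\triangleright\rho_i\theta'\sigma\quad\text{if }\theta=\theta_i\theta'\\
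\delta_\mu(\mu(B,t,\pi),s)\triangleright s\big(t,\ F^+_{\lambda p.Bpt}(x.\beta.\delta_\mu(\beta,s))\ \pi\big)\\
\delta_\nu(B,t,\nu(\pi,s))\triangleright F^+_{\lambda p.Bpt}(x.\beta.\nu(\beta,s))\ s(t,\pi)
\end{gathered}$$

The condition $\theta=\theta_i\theta'$ may be read syntactically or modulo $\equiv$. Our argument applies to both readings.

An *introduction*, denoted by $w$, is a proof term headed by $\langle\rangle$, $\lambda$, a pair, $in_i$, $\mathit{refl}$, $\mu$ or $\nu$. All other proof terms are *neutral*. A *frame* $e$ is a single elimination with a hole in place of its principal argument. Its other immediate proof subterms, including the components of $\sigma$ in $\delta_=$, are its *side proofs*. We write $e\to e'$ when one side proof is reduced. Two facts can be read off the rules.

- **(R1)** If $\pi\to\pi'$, then $\pi\theta\to\pi'\theta$, $\ \pi\sigma\to\pi'\sigma$ and $\rho[\pi/\alpha]\to^*\rho[\pi'/\alpha]$.
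- **(R2)** If $e\to^*e'$ and $e'[w]\triangleright c'$, then $e[w]\triangleright c\to^*c'$ for some $c$.

For (R1), substitutions send contractions to contractions: functors commute with them, and in the equality rule a further term substitution is composed onto $\theta'$. For (R2), each contractum is built from the side proofs by substitution and constructors. So we may contract $e[w]$ with the same choices and then use (R1) to repeat the reductions in each copy.

We now type the functor of a generic abstraction. Fix predicate variables $q_0,q_1$ and a proof variable $h$, and put $g=x.\alpha.\,h\,x\,\alpha$.

**Lemma 1.** *Let $\lambda p.P\sim\lambda p.P'$, the latter being closed, and let $\Gamma$ contain $h:\forall x.\,q_0x\supset q_1x$. Suppose that $\lambda p.P$ is monotonic and $(*,q,q')=(+,q_0,q_1)$, or that it is antimonotonic and $(*,q,q')=(-,q_1,q_0)$. Then*
$$\Gamma\vdash F^*_{\lambda p.P'}(g):P[q/p]\supset P[q'/p]$$
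*has a derivation of rank less than $rk(\lambda p.P)$.*

*Proof:* By induction on $rk(\lambda p.P)$, using (S3) throughout. If $p$ does not occur, the term is $\lambda\beta.\beta$. If $P=p\,t$, it is $\lambda\beta.\,h\,t'\beta$ with $t'\equiv t$. Both have derivations of rank $0$.

For $\wedge,\vee,\supset,\forall$ and $\exists$, the induction hypothesis types the recursive calls. The clause for $F$ places these calls between the elimination and the introduction of the connective, and adds no (co)induction. For example, from $\gamma:P_1[q'/p]$ the implication clause builds proofs of $P_1[q/p]$, $P_2[q/p]$ and $P_2[q'/p]$ in turn.

Suppose $P$ and $P'$ are fixed points with operators $D$ and $D'$. By (S1) and (S3), the operators $D_q$, $D_{q'}$ and $D'_R$ are similar and have rank below $rk(\lambda p.P)$. For any predicates $M,M'$ not containing $p$, the same holds of $\lambda p.D\,M\,y$ and $\lambda p.D'M'y$. By the induction hypothesis, the recursive call $G$ therefore has type
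$$D_q\,M\,y\supset D_{q'}\,M\,y$$
for any such $M$.

- If $P=\mu D\,t$, take $M=\mu D_{q'}$. Then $\gamma:D_qM\,y\vdash\mu(D'_R,y,G\,\gamma):M\,y$. Conclude by the induction rule on $D_q$ with invariant $M$.
- If $P=\nu D\,t$, take $M=\nu D_q$. Then $\gamma:M\,y\vdash G\ \delta_\nu(D'_R,y,\gamma):D_{q'}M\,y$. Conclude by the coinduction rule on $D_{q'}$ with invariant $M$. ∎

## IV. Strong Normalizability

### A. Candidates and pre-models

Let $\mathcal{SN}$ be the set of strongly normalizable proof terms, typed or not.

**Definition 2.** A *candidate* is a subset of $\mathcal{SN}$ that is closed under reduction and contains every neutral term all of whose one-step reducts it contains. A *predicate candidate* is a function from tuples of terms to candidates that is constant on congruence classes.

Every candidate contains the variables. Candidates are closed under intersection and have $\mathcal{SN}$ as greatest element, so predicate candidates form a complete lattice under pointwise inclusion. For any set $V$ of introductions, put
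$$[V]=\{\pi\in\mathcal{SN}\mid\text{every introduction }w\text{ with }\pi\to^*w\text{ lies in }V\}.$$
This is a candidate, since a neutral term reaches an introduction only through a one-step reduct. The next lemma contains our only induction on reduction sequences.

**Lemma 2.** *Let $X$ be a candidate and $e$ a frame whose side proofs are in $\mathcal{SN}$. Then*
$$\{\pi\mid e[\pi]\in X\}=[W],\qquad\text{where }W=\{w\mid e[w]\triangleright c\text{ implies }c\in X\}.$$

*Proof:* The inclusion from left to right holds because $X\subseteq\mathcal{SN}$ is closed under reduction. For the converse, we show that $e'[\pi]\in X$ whenever $e\to^*e'$ and $\pi\in[W]$, by well-founded induction on reduction in the pair $(e',\pi)$. The term $e'[\pi]$ is neutral, so consider its one-step reducts. Those obtained inside $e'$ or $\pi$ are in $X$ by the induction hypothesis. If $e'[\pi]\triangleright c'$, then $\pi\in W$, and (R2) makes $c'$ a reduct of a member of $X$. ∎

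In particular, the left-hand set is a candidate, and we have the following principle for such $e$ and $X$.

> **(E)** To show $e[\pi]\in X$ for all $\pi\in[V]$, it suffices to show that the contracta of $e[w]$ lie in $X$ for all $w\in V$.

Write $[\,\text{pattern}\Rightarrow\text{condition}\,]$ for $[V]$, where $V$ consists of the introductions that satisfy the condition if they match the pattern.

**Definition 3.** A *pre-model* assigns a predicate candidate $\hat a$ to each predicate constant $a$. Given an assignment $\mathcal E$ of predicate candidates to predicate variables, the interpretation $|P|^{\mathcal E}$ is defined by recursion on the size of $P$. We omit $\mathcal E$ when it does not change.

$$\begin{aligned}
|\top|=|\bot|=|t=u|&=\mathcal{SN}\qquad\quad|a\,t|=\hat a(t)\qquad\quad|p\,t|=\mathcal E(p)(t)\\
|P\supset Q|&=[\,\lambda\alpha.\pi\Rightarrow\pi[\rho/\alpha]\in|Q|\text{ for all }\rho\in|P|\,]\\
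|P_1\wedge P_2|&=[\,\langle\pi_1,\pi_2\rangle\Rightarrow\pi_1\in|P_1|\text{ and }\pi_2\in|P_2|\,]\\
|P_1\vee P_2|&=[\,in_i(\pi)\Rightarrow\pi\in|P_i|\,]\\
|\forall x.P|&=[\,\lambda x.\pi\Rightarrow\pi[t/x]\in|P[t/x]|\text{ for all }t\,]\\
|\exists x.P|&=[\,\langle t,\pi\rangle\Rightarrow\pi\in|P[t/x]|\,]\\
|\mu B\,t|&=\mathrm{lfp}(\phi)(t)\qquad\quad|\nu B\,t|=\mathrm{gfp}(\psi)(t)
\end{aligned}$$

In the last line, with $\Phi X\,t=|B\,p\,t|^{\mathcal E,\,p\mapsto X}$,

$$\begin{aligned}
\phi(X)(t)&=[\,\mu(B',u,\pi)\Rightarrow B'\sim B,\ u\equiv t\text{ and }\pi\in\Phi X\,t\,],\\
\psi(X)(t)&=\{\pi\in\mathcal{SN}\mid\delta_\nu(B',u,\pi)\in\Phi X\,t\text{ for all closed }B'\sim B\text{ and all }u\equiv t\}.
\end{aligned}$$

For a predicate $S$, put $|S|(t)=|S\,t|$. A pre-model is a *pre-model of* $\equiv$ if congruent closed formulas have equal interpretations.

**Lemma 3.**

- *(a) $|P|^{\mathcal E}$ is a well-defined candidate. It is increasing (decreasing) in $\mathcal E(p)$ if $p$ occurs only positively (negatively) in $P$.*
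- *(b) It is unchanged when terms in $P$ are replaced by congruent ones.*
- *(c) $|P[S/p]|^{\mathcal E}=|P|^{\mathcal E,\,p\mapsto|S|^{\mathcal E}}$.*

*Proof:* Prove (a) and (b), and then (c), by induction on the size of $P$. Only the fixed points need comment. The set $\phi(X)(t)$ has the form $[V]$, and $\psi(X)(t)$ is an intersection of candidates by Lemma 2. Both depend only on the class of $t$, and both increase with $\Phi X\,t$, which increases with $X$. By Knaster–Tarski, the fixed points exist and increase with $\Phi$. This gives (a). They depend on $B$ only through $\Phi$ and the similarity class of $B$. This gives (b) and, by (S1), also (c). ∎

Each bracketed condition in Definition 3 forces the components of the introduction to be in $\mathcal{SN}$: under a binder, take $\rho=\alpha$ or $t=x$. By (R1), each condition also passes to reducts. So we have a second principle.

> **(I)** An introduction that matches the pattern of one of these brackets and satisfies its condition belongs to that bracket.

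For an abstraction $f$ and predicate candidates $X,Y$, write $f:X\to Y$ if $f(t,\pi)\in Y\,t$ for all $t$ and all $\pi\in X\,t$. For the same reasons, this property forces the body of $f$ to be in $\mathcal{SN}$ and passes to reducts of $f$.

### B. Adequacy

Write $\sigma\in|\Gamma|^{\mathcal E}$ if $\sigma(\alpha)\in|Q|^{\mathcal E}$ for every $(\alpha:Q)\in\Gamma$.

**Theorem 1 (Adequacy).** *Fix a pre-model of $\equiv$. If $\Gamma\vdash\pi:P$, then $\pi\theta\sigma\in|P\theta|^{\mathcal E}$ for all $\mathcal E$, all $\theta$ and all $\sigma\in|\Gamma\theta|^{\mathcal E}$. In particular, $\pi$ is strongly normalizable.*

*Proof:* The last assertion follows by taking identity substitutions. We prove the first by lexicographic induction on the rank and the height of the derivation. A bar denotes application of $\theta$ and then $\sigma$. Bound variables are chosen fresh.

The induction hypothesis applies to every premise, with $\theta$ and $\sigma$ extended to the variables that the rule binds. Extending them by the identity shows that the side proofs of the frames below are in $\mathcal{SN}$. For the branches of $\delta_=$, use identity substitutions throughout.

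*Axiom and conversion.* These follow from the assumption on $\sigma$, the pre-model condition and Lemma 3(b).

*Introductions other than coinduction.* The terms $\langle\rangle$ and $\mathit{refl}$ are normal. In the other cases, the induction hypothesis is exactly the condition required by (I). For $\mu$ we use $|\mu\bar B|=\phi(|\mu\bar B|)$ and Lemma 3(c).

*Eliminations other than induction.* For $\delta_\nu$, the claim is immediate from $|\nu\bar B|=\psi(|\nu\bar B|)$ and Lemma 3(c). Otherwise $\bar\pi=e[\bar\pi_0]$, where $\bar\pi_0$ lies in the interpretation of the principal formula. That interpretation has the form $[V]$, so by (E) we need only check the contracta of $e[w]$ for $w\in V$.

- For $\bot$ there are none.
- For $\supset,\wedge,\forall$, the condition on $w$ says that the contractum is in $|\bar P|$.
- For $\vee,\exists$, the condition on $w$ says that its components may be used to extend $\theta$ and $\sigma$. The induction hypothesis for the branch then puts the contractum in $|\bar P|$.
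- For equality, let $\theta_0,\sigma_0$ be the substitutions stored in $\pi$, so that $P=Q\theta_0$. A contractum has the form $\rho_i\theta'\bar\sigma_0$ with $\theta_0\theta\equiv\theta_i\theta'$. The induction hypothesis gives $\bar\sigma_0\in|\Delta\theta_0\theta|=|\Delta\theta_i\theta'|$. Applied to the branch with $\theta'$ and $\bar\sigma_0$, it then gives $\rho_i\theta'\bar\sigma_0\in|Q\theta_i\theta'|=|\bar P|$.

It remains to treat an induction or coinduction on $B$ with invariant $S$ and premises $\pi_0$ and $\rho$. Let $\Phi,\phi,\psi$ be associated with $\bar B$ as in Definition 3. Put $X=|\bar S|$ and $s=x.\alpha.\bar\rho$. We first draw the following consequence from the induction hypothesis.

> **(F)** If $f:Z_0\to Z_1$, $\ B'\sim\bar B$ is closed and $\tau\in\Phi Z_0\,u$, then $F^+_{\lambda p.B'pu}(f)\ \tau\in\Phi Z_1\,u$.

Indeed, for fresh $q_0,q_1$, Lemma 1 and (S2) give a derivation of
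$$h:\forall x.\,q_0x\supset q_1x,\ \ \beta:\bar B\,q_0\,u\ \vdash\ F^+_{\lambda p.B'pu}(g)\ \beta:\bar B\,q_1\,u$$
whose rank is below $rk(B)$, and hence below that of the present derivation. Apply the induction hypothesis to it, extending $\mathcal E$ by $q_i\mapsto Z_i$. Substitute $\tau$ for $\beta$ and $\lambda x.\lambda\alpha.f(x,\alpha)$ for $h$, as (I) permits. The resulting member of $\Phi Z_1u$ reduces to $F^+_{\lambda p.B'pu}(f)\ \tau$, by two contractions at each former occurrence of $h$. This proves (F).

*Induction.* The induction hypothesis and Lemma 3(c) give $\bar\pi_0\in\mathrm{lfp}(\phi)(\bar t)$ and $s:\Phi X\to X$. Put
$$Y\,u=\{\tau\mid\delta_\mu(\tau,s)\in X\,u\}.$$
By Lemma 2, $Y$ is a predicate candidate. By its definition, $f=x.\beta.\delta_\mu(\beta,s)$ satisfies $f:Y\to X$. We need $\bar\pi_0\in Y\,\bar t$, so it suffices to show $\phi(Y)\subseteq Y$.

By (E), we need only contract $\delta_\mu(\mu(B',u',\tau),s)$, where $B'\sim\bar B$, $u'\equiv u$ and $\tau\in\Phi Y\,u=\Phi Y\,u'$. The contractum is
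$$s\big(u',\ F^+_{\lambda p.B'pu'}(f)\ \tau\big).$$
By (F) and $s:\Phi X\to X$, it lies in $X\,u'=X\,u$.

*Coinduction.* Now we have $\bar\pi_0\in X\,\bar t$ and $s:X\to\Phi X$. Put
$$Y\,u=[V_u],\qquad V_u=\{\nu(\tau,s')\mid\tau\in X\,u\text{ and }s':X\to\Phi X\}.$$
The set $V_u$ is contained in $\mathcal{SN}$ and closed under reduction, so $V_u\subseteq Y\,u$. Hence $\bar\pi\in Y\,\bar t$, and $f_{s'}=x.\beta.\nu(\beta,s')$ satisfies $f_{s'}:X\to Y$ for each such $s'$. It suffices to show $Y\subseteq\psi(Y)$.

By (E), we need only contract $\delta_\nu(B',u',\nu(\tau,s'))$, where $B'\sim\bar B$, $u'\equiv u$ and $\nu(\tau,s')\in V_u=V_{u'}$. The contractum is
$$F^+_{\lambda p.B'pu'}(f_{s'})\ s'(u',\tau).$$
By $s':X\to\Phi X$ and (F), it lies in $\Phi Y\,u'=\Phi Y\,u$. ∎

For derivations of μNJ modulo and $\theta$ the identity, this is Theorem 2 of [1] together with its normalization corollary.

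### C. The reading of annotations

Apart from a stray substitution in the clause for $\exists$, Definition 3 differs from Figure 6 of [1] in one respect. That figure writes the annotations in $\phi$ and $\psi$ simply as $(B,t)$. We compare them up to $\sim$ and $\equiv$, and $\phi$ rejects those that do not match.

Some such reading is necessary. Let $\omega=\lambda\alpha.\alpha\,\alpha$ and $B=\lambda p.\top\supset\top$. With literal matching, $\mu(\lambda p.\top,\omega)$ belongs to $|\mu B|$ vacuously. Substitute it for $\beta$, and $\omega$ for $\gamma$, in
$$\beta:\mu B,\ \gamma:\top\vdash\delta_\mu(\beta,\alpha.\alpha\,\gamma):\top .$$
The result reduces to $\omega\,\omega$, contradicting adequacy. Our reading spells out what Appendix I of [1] relies on. There, an introduction in the interpretation of $\mu B$ is assumed to carry the operator $B$, with arbitrary predicates in place of its parameters.

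No case of the literal normalization statement is lost either. Suppose $P\equiv Q$ are distinct, and put $B_P=\lambda p.(\top\supset\top)\wedge P$. With literal matching, $\mu(B_Q,\langle\omega,\omega\rangle)$ lies in $|\mu B_P|$ but not in $|\mu B_Q|$. So only the identity congruence has a literal pre-model, and Theorem 1 covers that congruence.

## V. Recursive Definitions

We check that Definition 3 still provides the pre-models that [1] uses for recursive definitions. Let $\equiv$ be generated by a congruence on terms and by rules rewriting atoms $a\,t$ to closed formulas.

**Lemma 4.** *A pre-model in which $|a\,t|=|Q|$ for every rule instance $a\,t\rightsquigarrow Q$ is a pre-model of $\equiv$.*

*Proof:* Lemma 3(b) handles terms. Rewriting an atom in $P$ preserves $|P|^{\mathcal E}$, by induction on the size of $P$. Under a binder, each instance of a rewrite step is again a rewrite step. Under a fixed point, the similarity class of the operator is also preserved, since $a\,t$ and $Q$ are inert. ∎

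An atom *may occur* in $Q$ if it is obtained from an atom of $Q$ by instantiating variables bound in $Q$. The following is Theorem 3 of [1], with its order understood on atoms up to congruence of their arguments.

**Theorem 2.** *Suppose $\equiv$ has a pre-model, and let $a_1,\dots,a_n$ be constants absent from its rules. Add rules for these constants such that:*

1. *instances $a_it\rightsquigarrow Q$ and $a_it'\rightsquigarrow Q'$ with $t\equiv t'$ satisfy $Q\equiv Q'$;*
2. *for some well-founded order $\prec$, we have $a_ju\prec a_it$ whenever $a_it\rightsquigarrow Q$ is an instance and $a_ju$ may occur in $Q$.*

*Then the extended congruence has a pre-model.*

*Proof:* Keep the values of the other constants, and define $\hat a_i(t)$ by recursion along $\prec$. If there is an instance $a_it'\rightsquigarrow Q$ with $t'\equiv t$, choose one for the class of $t$ and put $\hat a_i(t)=|Q|$. By (2), this uses only values already defined. Otherwise put $\hat a_i(t)=\mathcal{SN}$.

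The old rules still hold, so by Lemma 4 the result is a pre-model of $\equiv$. By (1), it therefore validates every instance of the new rules, and not only the chosen ones. Apply Lemma 4 again. ∎

## VI. Related and Future Work

The calculus, both theorems, the interpretation and the two auxiliary candidates $Y$ in Theorem 1 are due to Baelde and Nadathur [1]. They build on Girard's candidates [5], the pre-models of Dowek and Werner [4], and Baelde's treatment of fixed points in linear logic [2]. Our contribution is the structure of the argument. Lemma 2 replaces the separate inductions on reduction sequences in their Lemmas 5, 7 and 8. Their semantic analysis of functors (Lemma 6), and the simultaneous induction tying it to Lemmas 7 and 8, are replaced by the appeal to the induction hypothesis in (F).

Both devices have antecedents. In Matthes's monotone inductive and fixed-point types [9], [10], a witness of monotonicity is an ordinary typed term supplied with the rule, and this view suggested (F). In μNJ modulo the witness is instead generated during reduction, and the rank lets us treat it as if it were a premise. Kimura and Tatsuta [8] use a related lexicographic measure to translate functors into a second-order calculus. Describing candidates by the values they contain, and treating eliminations uniformly as contexts, are familiar from Riba's work [11]. Lemma 2 is a convenient form of those ideas.

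Tiu and Momigliano [13] and Basold and Geuvers [3] prove normalization results for other calculi with induction and coinduction. Tiu [12], Guermond and Nadathur [7] and Guermond [6] justify recursive definitions by stratification conditions in sequent calculi. These works do not treat an arbitrary congruence with a pre-model, and we know of no proof of Theorem 1 other than that of [1].

Beyond their compatibility with substitution and reduction, our proof uses functors only through Lemma 1. Adding a connective would therefore require typing its functor clause, but no new reducibility argument for functors. Generic quantification, left for future work in [1], would be a natural test of this.
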